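\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\alb}{\mathbb{A}} \newcommand{\FF}{\mathbb{F}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}} \newcommand{\cC}{\mathcal{C}} \newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}} \newcommand{\cT}{\mathcal{T}} \newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}} \newcommand{\cW}{\mathcal{W}} \newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\chr}{char} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fine gradings via the cubic norm]{Fine gradings on exceptional Jordan systems\\ via the cubic norm}
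\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aranda-Orna's classification of the fine abelian group gradings, with their universal groups, on the bi-Cayley and Albert Jordan pairs and triple systems over an algebraically closed field of characteristic not $2$. All four cases are reduced to gradings of a $27$-dimensional space for which one cubic form is homogeneous. No previous classification of gradings is used.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Two of the finite-dimensional simple Jordan pairs over an algebraically closed field lie outside the classical families (\cite{L75}): the bi-Cayley pair and the Albert pair. They correspond to the Lie algebras $E_6$ and $E_7$, and each consists of two copies of a Jordan triple system. The fine gradings on these four systems were determined by Aranda-Orna \cite[Section~4]{A17}.

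Our purpose is to give a simpler proof of that classification (Theorem~\ref{main}). Throughout, $\FF$ is an algebraically closed field with $\chr\FF\neq2$, and grading groups are abelian.

The proof in \cite{A17} treats the systems one after another. It uses explicit automorphisms and orbits of the bi-Cayley systems, a theorem on the dimensions of the components of a fine grading, and the classification of gradings on the Albert algebra due to Elduque and Kochetov \cite{EK12} (and to Draper and Mart\'in \cite{DM09} in characteristic $0$). We need none of these. We show that a grading on any of the four systems amounts to a grading of the Albert algebra, as a vector space, for which the cubic norm and certain marked elements are homogeneous. Two lemmas then give the normal forms, according to whether or not the norm vanishes on some nonzero homogeneous element.

Several devices are taken from \cite{A17} and \cite{EK12}: the homogeneity of the trace, shifts of degrees, homogeneous idempotents, and normalization by triality. The analogue for automorphisms of Proposition~\ref{extension} is known (see \cite[\S4.2]{A17}). The $81$ elements in Lemma~\ref{anisotropic} form Hall's triple system \cite{H60}, whose Moufang loop was used by Griess \cite{G90} to construct the cubic norm; a model of the same kind appears in \cite{GF27}. Here we go in the opposite direction and recover that structure from a grading.

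The rest of this section collects classical facts. In the second section we translate gradings on the four systems into conditions on the norm. In the third we construct the fine gradings and read off their universal groups from the monomials of the norm. In the fourth we prove that there are no others. The Weyl groups and the induced gradings on Lie algebras, also studied in \cite{A17}, are not considered.

\subsection{Gradings on Jordan systems}

A \emph{$G$-grading} on a Jordan pair $\cV=(\cV^+,\cV^-)$ consists of decompositions $\cV^\sigma=\bigoplus_{g\in G}\cV^\sigma_g$, $\sigma=\pm$, with $\{\cV^\sigma_g,\cV^{-\sigma}_h,\cV^\sigma_k\}\subseteq\cV^\sigma_{g+h+k}$. Its \emph{components} are the nonzero spaces $\cV^+_g\oplus\cV^-_g$. A grading on a triple system $\cT$ is a grading on the pair $(\cT,\cT)$ that is the same on both copies; its components are the nonzero $\cT_g$. We write $x^\sigma$ for $x$ regarded in $\cV^\sigma$.

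If every component of $\Gamma$ lies in a component of $\Gamma'$, then $\Gamma$ is a \emph{refinement} of $\Gamma'$, and $\Gamma'$ a \emph{coarsening} of $\Gamma$. A grading is \emph{fine} if all its refinements have the same components as it has. Two gradings are \emph{equivalent} if an automorphism matches their components. The grading group is \emph{universal} if every grading with the same components is induced by a unique homomorphism from that group.

\subsection{The Cayley and Albert algebras}

For this material see \cite{SV00}, \cite{M69} and \cite[\S33]{GPR24}. Let $\cC$ be the Cayley algebra, with conjugation $a\mapsto\bar a$, norm $n$, and $n(a,b)=n(a+b)-n(a)-n(b)$.

The \emph{Cartan basis} $\{e_1,e_2,u_l,v_l\mid l\in\ZZ_3\}$ of $\cC$ is hyperbolic, with hyperbolic pairs $\{e_1,e_2\}$ and $\{u_l,v_l\}$. The map $z\mapsto\tilde z$ that swaps the members of each pair is an automorphism, and the nonzero products are the following and their images under it:
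\begin{equation}\label{table}
e_1^2=e_1,\quad e_1u_l=u_le_2=u_l,\quad u_lv_l=-e_1,\quad u_lu_{l+1}=-u_{l+1}u_l=v_{l+2}.
\end{equation}
A \emph{doubling triple} consists of three elements of norm $1$, each orthogonal to the unital subalgebra generated by the preceding ones. All doubling triples are conjugate under $\Aut\cC$. The products of a fixed one form the \emph{Cayley-Dickson basis} $\{z_g\mid g\in\ZZ_2^3\}$, which is orthogonal, with $z_0=1$, $n(z_g)=1$ and $z_gz_h=\pm z_{g+h}$.

The Albert algebra $\alb$ consists of the hermitian $3\times3$ matrices over $\cC$. We write them as $x=\sum_i(\alpha_iE_i+\iota_i(a_i))$, where $a_i$ is the $(j,k)$ entry and $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$. The norm and the adjoint are
\begin{align}
N(x)&=\alpha_1\alpha_2\alpha_3-\textstyle\sum_i\alpha_in(a_i)+n(a_1a_2,\bar a_3),\label{norm}\\
x^\#&=\textstyle\sum_i\big((\alpha_j\alpha_k-n(a_i))E_i+\iota_i(\overline{a_ja_k}-\alpha_ia_i)\big).\label{adjoint}
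\end{align}
Put $T(x)=\sum_i\alpha_i$, $T(x,y)=T(xy)$ and $x\times y=(x+y)^\#-x^\#-y^\#$. The form $T(x,y)$ is nondegenerate, and $T(x^\#,y)$ is the derivative of $N$ at $x$ in the direction $y$. In particular $T(x\times y,z)$ is symmetric and $T(x^\#,x)=3N(x)$. We shall use the standard identities
\begin{gather}
U_xy=T(x,y)x-x^\#\times y,\label{U}\\
\{x,y,z\}=T(x,y)z+T(z,y)x-(x\times z)\times y,\label{triple}\\
x^{\#\#}=N(x)x,\qquad (U_xy)^\#=U_{x^\#}y^\#,\qquad N(U_xy)=N(x)^2N(y),\label{sharp}\\
(x\times y)^\#+x^\#\times y^\#=T(x^\#,y)y+T(y^\#,x)x,\label{cross}\\
x^\#=x^2-T(x)x+T(x^\#)1,\qquad T(x\times y)=T(x)T(y)-T(x,y).\label{unit}
\end{gather}
Set
\[
E=E_1,\qquad \cB=\iota_2(\cC)\oplus\iota_3(\cC),\qquad \cW=\FF E_2\oplus\FF E_3\oplus\iota_1(\cC),
\]
so that $\alb=\FF E\oplus\cB\oplus\cW$ is an orthogonal sum for $T$. With the product \eqref{triple}, $\cT_\alb=\alb$ and $\cT_\cB=\cB$ are the \emph{Albert} and \emph{bi-Cayley triple systems}, and $\cV_\alb=(\alb,\alb)$ and $\cV_\cB=(\cB,\cB)$ are the \emph{Albert} and \emph{bi-Cayley pairs}. Up to a change of coordinates these are the systems of \cite[\S3.1]{A17}.

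Let $\cK$ be the group of automorphisms of $\alb$ fixing every $E_i$. It contains $\Aut\cC$, acting on the entries. We recall the classical facts on triality that we need.

\begin{lemma}\label{triality}
Every element of $\mathrm{SO}(\cC,n)$ is induced on $\iota_1(\cC)$ by an element of $\cK$. If $n(a)=n(b)=1$, some element of $\cK$ sends $\iota_1(a)$ to $\iota_1(1)$ and $\iota_2(b)$ to $\iota_2(1)$.
\end{lemma}
\begin{proof}
If $n(p)=1$, then $(pa_1p)(\bar pa_2)=p(a_1a_2)$ by the Moufang identity. So $\tau_p\colon(a_1,a_2,a_3)\mapsto(pa_1p,\bar pa_2,a_3\bar p)$ preserves $N$ and $T$, and lies in $\cK$. The map $a_1\mapsto pa_1p$ is the product of the reflections along $p$ and $1$, and such products generate $\mathrm{SO}(\cC,n)$. In the second claim we may therefore assume $a=1$. Choose $p$ of norm $1$ orthogonal to $1$ and $b$. Then $p^2=(\bar pb)^2=-1$, and $\tau_{\bar pb}\tau_p$ is as required.
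\end{proof}

\subsection{Idempotents and the generic minimum polynomial}

An element $x\neq0$ has \emph{rank one} if $x^\#=0$, or equivalently $U_x=T(x,\cdot)x$. The rank one elements of trace $1$ are the primitive idempotents of $\alb$. A \emph{rank one idempotent} of $\cV_\alb$ is a pair $(x,y)$ of rank one elements with $T(x,y)=1$. It is \emph{orthogonal} to $(x',y')$ if $\{x,y,x'\}=0=\{y,x,y'\}$.

The operator $\{E,E,\cdot\}$ acts as $2,1,0$ on $\FF E,\cB,\cW$. Hence the idempotents orthogonal to $(E,E)$ are those in $(\cW,\cW)$, and an automorphism of $\cV_\alb$ fixing $(E,E)$ preserves $\cB^\pm$ and $\cW^\pm$. We quote two results of Loos.
\begin{itemize}
\item[(L1)] (\cite[16.7, 17.9, 17.10]{L75}) The generic minimum polynomial of a finite-dimensional Jordan pair is invariant under the automorphisms of all its scalar extensions. Up to sign, its coefficients include $T(x,y)$ and $N(x)N(y)$ for $\cV_\alb$, and $T(x,y)$ for $\cV_\cB$.
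\item[(L2)] (\cite[17.1]{L75}, conjugacy of frames) Any $\ell$ pairwise orthogonal rank one idempotents of $\cV_\alb$ are sent to $(E_1,E_1),\dots,(E_\ell,E_\ell)$ by some automorphism.
\end{itemize}
By (L1), automorphisms of $\cV_\alb$ preserve $T(x,y)$ and rank one elements. Since $U_1=\mathrm{id}$, an automorphism of $\cV_\alb$ fixing $1^+$ is an automorphism of the algebra $\alb$. Orthogonal primitive idempotents of $\alb$ can be completed to three with sum $1$, so (L2) holds for the algebra as well.

\section{Generalities about gradings and the norm}

\subsection{Gradings on the pairs}

The polynomial maps between two finite-dimensional $G$-graded spaces form a graded space. In homogeneous bases, a map has \emph{degree} $\delta$ if each of its terms $\xi_1\cdots\xi_m\,y$, where $\xi_i$ is the coordinate of a basis vector $x_i$, satisfies $\deg y=\delta+\sum\deg x_i$. A scalar form has \emph{weight} $d$ if $\sum\deg x_i=d$ for each of its monomials. Comparing monomials gives the following rule.
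\begin{itemize}
\item[(H)] If $f$ is scalar-valued and $f(x)f'(y)$ is nonzero and homogeneous in the independent variables $x,y$, then $f$ is homogeneous.
\end{itemize}

\begin{proposition}\label{normgrading}
For any grading on $\cV_\alb$ or $\cV_\cB$ the form $T(x,y)$ has weight $0$; that is, $\cV^-$ is the graded dual of $\cV^+$. A grading of the vector space $\alb^+$, with the dual grading on $\alb^-$, is a grading on $\cV_\alb$ if and only if $N$ is homogeneous on $\alb^+$. If $N$ has weight $d$ there, then $\#\colon\alb^\pm\to\alb^\mp$ has degree $\mp d$.
\end{proposition}
\begin{proof}
A $G$-grading on $\cV$ defines an automorphism $x\otimes1\mapsto x\otimes\deg x$ of $\cV\otimes\FF G$. By (L1), $T(x,y)$ has weight $0$, and so has $N(x)N(y)$ in the Albert case. Hence $N$ is homogeneous by (H).

Now let $N$ have weight $d$ on $\alb^+$. Its gradient $\#\colon\alb^+\to\alb^-$ has degree $-d$, and has dense image by \eqref{sharp}. So composition with $\#$ is injective on cubic forms on $\alb^-$, and it adds $3d$ to weights. As $N(x^\#)=N(x)^2$ has weight $2d$, the form $N$ has weight $-d$ on $\alb^-$. Thus $\#\colon\alb^-\to\alb^+$ has degree $d$, and both products \eqref{U} have degree $0$.
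\end{proof}

We call $d$ the \emph{weight} of the grading. From now on we use freely that adjoints and cross products of homogeneous elements are homogeneous, and that orthogonal complements of graded subspaces are graded. We may also \emph{shift} a grading, adding a constant to the degrees in $\alb^+$ and subtracting it in $\alb^-$; the homogeneous elements do not change.

\begin{proposition}\label{extension}
Restriction is a bijection from the $G$-gradings on $\cV_\alb$ of weight $0$ with $E^+$ and $E^-$ homogeneous onto the $G$-gradings on $\cV_\cB$.
\end{proposition}
\begin{proof}
By \eqref{adjoint}, $\cB\times\cB$ spans $\cW$, the map $w\mapsto w\times(\cdot)$ embeds $\cW$ in $\Hom(\cB,\cB)$, and $w^\#=q(w)E$ for $w\in\cW$, where $q=\alpha_2\alpha_3-n(a_1)$. Moreover,
\begin{equation}\label{split}
N(\alpha E+b+w)=\alpha q(w)+T(w,b^\#)\qquad(b\in\cB,\ w\in\cW).
\end{equation}
If $E^\pm$ are homogeneous, then $\cW=E\times\alb$ and $\cB=(\FF E+\cW)^\perp$ are graded for both signs, so the restriction exists. In weight $0$ it determines the grading, because $\cB\times\cB$ spans $\cW$ and $\cW\times\cW$ spans $\FF E$.

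Conversely, let $\cV_\cB$ be graded. For homogeneous $x,z\in\cB^{-\sigma}$, formula \eqref{triple} shows that $x\times z$ acts as a map $\cB^\sigma\to\cB^{-\sigma}$ of degree $\deg x+\deg z$. So $\cW$ is a graded subspace of $\Hom(\cB^\sigma,\cB^{-\sigma})$; call it $\cW^\sigma$. By construction, the cross products $\cB^{-\sigma}\times\cB^{-\sigma}\to\cW^\sigma$ and $\cW^\sigma\times\cB^\sigma\to\cB^{-\sigma}$ have degree $0$. Since $T(w,x\times z)=T(w\times x,z)$, the graded spaces $\cW^+$ and $\cW^-$ are dual. For $w\in\cW^+$ and $b\in\cB^+$, identity \eqref{cross} reads
\[
q(w)\,E\times b^\#=T(w,b^\#)w-(w\times b)^\#.
\]
The right side is a map of degree $0$ into $\cW^+$, so $q$ is homogeneous on $\cW^+$ by (H). Give $E^+$ the degree opposite to the weight of $q$. Then \eqref{split} has weight $0$ on $\FF E\oplus\cB^+\oplus\cW^+$, and Proposition~\ref{normgrading} provides the extension.
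\end{proof}

\subsection{Gradings on the triple systems}

\begin{proposition}\label{triples}
A grading on $\cV_\alb$ is a grading on $\cT_\alb$ if and only if $1^+$ is homogeneous and $2\deg1^+=0$. Under the bijection of Proposition~\ref{extension}, the gradings on $\cT_\cB$ correspond to those for which $1^+$ is homogeneous of degree $0$.
\end{proposition}
\begin{proof}
Given a grading on $\cT_\alb$, take a homogeneous basis $\{b_i\}$ and its dual $\{b_i^\vee\}$. The element $\sum b_i\times b_i^\vee$ is homogeneous, of degree $-d$. It does not depend on the basis, and by \eqref{adjoint} it equals $-8\cdot1$. So $1$ is homogeneous. Now, whenever $1^+$ is homogeneous, the identity map $U_1\colon\alb^-\to\alb^+$ has degree $2\deg1^+$. This proves the first claim.

By uniqueness, the extension of a grading on $\cT_\cB$ is unchanged when the signs are swapped, so it is a grading on $\cT_\alb$. Thus $2\deg1=0$, while $3\deg1=d=0$ because $N(1)\neq0$. Hence $\deg1=0$. The converse follows from the first claim.
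\end{proof}

\section{Construction of fine gradings}

\subsection{Four bases of the Albert algebra}

Let $\bb$ be a basis of $\alb$. A grading on $\cV_\alb$ or $\cT_\alb$ is \emph{diagonal in} $\bb$ if the vectors of $\bb$ are homogeneous in $\alb^+$. For the bi-Cayley systems we require this of $\bb\cap\cB$. Let $\cU(\bb)$ be the abelian group with generators $d$ and $[x]$, $x\in\bb$, and one relation $[x]+[y]+[z]=d$ for each monomial of $N$ in the basis $\bb$. By Proposition~\ref{normgrading}, the $G$-gradings on $\cV_\alb$ diagonal in $\bb$ are the homomorphisms $\cU(\bb)\to G$. Let $\cU_0(\bb)$ be the quotient of $\cU(\bb)$ by the symbols of the basis vectors that occur in the expansion of $1$. Note that $d=0$ in $\cU_0(\bb)$.

\begin{example}
The \emph{Cartan basis} of $\alb$ consists of the $E_i$ and the $\iota_i(z)$, with $z$ in the Cartan basis of $\cC$; all these have rank one. By \eqref{table} and \eqref{norm}, the monomials of $N$ correspond to the triples
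\[
(E_1,E_2,E_3),\qquad(E_i,\iota_i(z),\iota_i(\tilde z)),\qquad(\iota_i(z),\iota_j(z'),\iota_k(z'')),
\]
where $(z,z',z'')$ is $(e_1,e_1,e_1)$, $(e_1,u_l,v_l)$, a permutation of $(u_1,u_2,u_3)$, or the image of one of these under $z\mapsto\tilde z$. The symbols of the seven vectors
\[
E_1,\ E_2,\ E_3,\ \iota_1(e_1),\ \iota_2(e_1),\ \iota_1(u_1),\ \iota_1(u_2)
\]
generate $\cU$. Indeed, $d=\sum[E_i]$, and $[\iota_i(z)]$ determines $[\iota_i(\tilde z)]$. The three listed types of $(z,z',z'')$ then give, in turn, $[\iota_3(e_1)]$, all $[\iota_i(u_1)]$ and $[\iota_i(u_2)]$, and all $[\iota_i(u_3)]$.

On the other hand, let $\kappa_i,\lambda_i,\mu_l$ generate $\ZZ^7$ subject to $\sum\lambda_i=\sum\mu_l=0$. All the relations are satisfied by $[E_i]\mapsto2\kappa_i$ and $[\iota_i(z)]\mapsto\kappa_j+\kappa_k+\rho_i(z)$, where
\[
\rho_i(e_1)=\lambda_k-\lambda_j,\qquad\rho_i(u_l)=\lambda_i+\mu_l,\qquad\rho_i(\tilde z)=-\rho_i(z).
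\]
The image has rank $7$, so our seven generators are a basis of $\cU$. Hence $\cU\cong\ZZ^7$, $\cU/\langle d\rangle\cong\ZZ^6$ and $\cU_0\cong\ZZ^4$. The $24$ symbols $[\iota_i(z)]$ are distinct and nonzero in $\cU_0$, because the $\rho_i(z)$ are.
\end{example}

\begin{example}
The \emph{Cayley-Dickson basis} consists of the $E_i$ and the $\iota_i(z_g)$. Put $c_i=[\iota_i(1)]$ and $f_i(g)=[\iota_i(z_g)]-c_i$. The relations amount to
\[
d=c_1+c_2+c_3,\quad[E_i]=d-2c_i,\quad2f_i=0,\quad f_1(g)+f_2(h)=f_3(g+h).
\]
The last two say that $f_1=f_2=f_3$ is a homomorphism. Hence $\cU\cong\ZZ^3\times\ZZ_2^3$, with $[\iota_i(z_g)]=c_i+g$, and $\cU/\langle d\rangle\cong\ZZ^2\times\ZZ_2^3$. In $\cU_0$ we impose $d=2c_i=0$, so $\cU_0\cong\ZZ_2^5$.
\end{example}

\begin{example}\label{isotropic}
The element $m=E+\iota_1(1)$ satisfies $m^2=1$. If $\mathbf i^2=-1$, then $r=\frac{1+\mathbf i}{2}1+\frac{1-\mathbf i}{2}m$ lies in $E+\cW$ and $r^2=m$. So $\theta=(U_r^{-1},U_r)$ is an automorphism of $\cV_\alb$ that fixes $(E,E)$ and sends $m^+$ to $1^+$. The \emph{isotropic basis} is the image of the Cayley-Dickson basis under $\theta^+$. It has the same group $\cU$, but now $1=\theta^+(E)+\theta^+(\iota_1(1))$. So in $\cU_0$ we impose $c_1=c_2+c_3=0$, and $\cU_0\cong\ZZ\times\ZZ_2^3$.
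\end{example}

\begin{example}[see \cite{DM09}]\label{pauli}
Let $\chr\FF\neq3$ and fix a primitive cube root of unity $\omega$. The first Tits construction (\cite{M69}) identifies $\alb$ with $M_3(\FF)^3$, where $1=(I,0,0)$ and
\[
N(a,b,c)=\det a+\det b+\det c-\tr(abc).
\]
Let $P=\mathrm{diag}(1,\omega,\omega^2)$ and let $Q$ be the matrix of a $3$-cycle. The norm is invariant under three commuting maps of order $3$: conjugation by $P$, conjugation by $Q$, and $(a,b,c)\mapsto(a,\omega b,\omega^2c)$. They define a $\ZZ_3^3$-grading of weight $0$, whose components are the $27$ lines spanned by a matrix $P^sQ^t$ in one of the three positions. These vectors $y_g$ form the \emph{Pauli basis}; they have norm $1$, and $y_0=1$. For $g\neq h$ we have $y_g\times y_h=-U_{y_g^\#}y_h\neq0$. So the relations are $[y_g]+[y_h]+[y_{-g-h}]=d$ for all $g,h$. They say that $d=3[1]$ and that $g\mapsto[y_g]-[1]$ is a homomorphism. Hence $\cU\cong\ZZ\times\ZZ_3^3$ and $\cU_0\cong\ZZ_3^3$.
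\end{example}

\subsection{The gradings and their universal groups}

\begin{proposition}\label{construction}
For each system $\cS$ and basis $\bb$ with an entry in the table below, $\cS$ has a fine grading $\Gamma(\cS,\bb)$ with that universal group. Every grading on $\cS$ diagonal in $\bb$ is a coarsening of it.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 &\text{Cartan}&\text{Cayley-Dickson}&\text{isotropic}&\text{Pauli }(\chr\FF\neq3)\\\hline
\cV_\cB&\ZZ^6&\ZZ^2\times\ZZ_2^3&&\\
\cV_\alb&\ZZ^7&\ZZ^3\times\ZZ_2^3&&\ZZ\times\ZZ_3^3\\
\cT_\cB&\ZZ^4&\ZZ_2^5&\ZZ\times\ZZ_2^3&\\
\cT_\alb&\ZZ^4\times\ZZ_2&\ZZ_2^6&\ZZ\times\ZZ_2^4&\ZZ_3^3\times\ZZ_2
\end{array}
\]
\end{proposition}
\begin{proof}
Each of the first three bases consists of $E$ and bases of $\cB$ and $\cW$, and has this property:
\begin{itemize}
\item[(D)] A grading on $\cV_\alb$ for which $\cB^-$ is graded and $\bb\cap\cB$ is homogeneous in $\alb^+$ is diagonal in $\bb$.
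\end{itemize}
Indeed, the basis of $\cB^-$ dual to $\bb\cap\cB$ is homogeneous. For the first two bases, \eqref{adjoint} shows that each vector of $\bb\cap\cW$ is proportional to a cross product of vectors of this dual basis, and that $(\cB\times\cB)\times(\cB\times\cB)$ spans $\FF E$. The third case follows by applying $\theta$.

By (D) and Section~2, the diagonal $G$-gradings on $\cV_\cB$, $\cV_\alb$, $\cT_\cB$ and $\cT_\alb$ are, respectively, the homomorphisms to $G$ from
\[
\cU/\langle d\rangle,\qquad\cU,\qquad\cU_0,\qquad\cU_0\times\ZZ_2.
\]
In the last case the factor $\ZZ_2$ records $\deg1$, and $\cU_0$ records the grading shifted so that $\deg1=0$. These are the groups in the table. Let $\Gamma(\cS,\bb)$ be the grading given by the identity homomorphism. Each diagonal grading is induced from it by a unique homomorphism, so it only remains to prove that it is fine.

The $54$ elements $\pm[x]$ of $\cU$ are distinct. Thus $\Gamma(\cV_\alb,\bb)$ has one-dimensional components, and so has $\Gamma(\cV_\cB,\bb)$, which refines its restriction. The Pauli grading on $\cT_\alb$ also has one-dimensional components. For the other three bases, the examples show that no vector of $\bb\cap\cB$ shares its degree in $\cU_0$ with another vector of $\bb$. So $\Gamma(\cT_\cB,\bb)$ is fine. It also follows that $\bb\cap\cB$ stays homogeneous in any refinement of $\Gamma(\cT_\alb,\bb)$. By (D) such a refinement is diagonal, hence also a coarsening.
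\end{proof}

\section{Classification of fine gradings}

\subsection{Two normal forms}

In this subsection $\Gamma$ is an arbitrary grading on $\cV_\alb$.

\begin{lemma}\label{frame}
If $E_1^\pm$ and $E_2^\pm$ are homogeneous, then one of the following holds.
\begin{itemize}
\item[(a)] Some element of $\cK$ makes $\Gamma$ diagonal in the Cartan basis.
\item[(b)] There is a homogeneous $\iota_1(a)^+$ with $n(a)=1$. For each such $a$, some element of $\cK$ sends $\iota_1(a)$ to $\iota_1(1)$ and makes $\Gamma$ diagonal in the Cayley-Dickson basis.
\end{itemize}
\end{lemma}
\begin{proof}
For both signs, $E_3=E_1\times E_2$ is homogeneous and $\iota_i(\cC)=(E_i\times\alb)\cap\{E_j,E_k\}^\perp$ is graded. As $E_i\times\iota_i(a)=-\iota_i(a)$, the spaces $\iota_i(\cC)^+$ and $\iota_i(\cC)^-$ have the same homogeneous elements. Let $\cC_i$ be the space $\cC$ graded as $\iota_i(\cC)^+$. By \eqref{norm} the form $n$ is homogeneous on each $\cC_i$, and by \eqref{adjoint},
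\begin{equation}\label{product}
a\in\cC_j,\ b\in\cC_k\text{ homogeneous}\quad\Longrightarrow\quad\overline{ab}\in\cC_i\text{ homogeneous}.
\end{equation}

Suppose that some $\cC_j$ contains a homogeneous $a\neq0$ with $n(a)=0$. The kernel and image of $b\mapsto ab$ are totally isotropic, so both have dimension $4$. Thus $\overline{a\cC}$ is a graded maximal isotropic subspace of $\cC_{j-1}$. Repeating this step, we reach such a subspace in $\cC_1$. Take a homogeneous basis $a_1,\dots,a_4$ of it and homogeneous $b_s$ with $n(a_s,b_t)=\delta_{st}$. Replacing $b_s$ by $b_s-\frac12\sum_tn(b_s,b_t)a_t$, which has the same degree, we get a homogeneous hyperbolic basis of $\cC_1$. After swapping $a_1$ and $b_1$ if necessary, it is sent to the Cartan basis by an element of $\mathrm{SO}(\cC,n)$. So by Lemma~\ref{triality} we may assume that the Cartan basis is homogeneous in $\cC_1$.

For $z$ in this basis, $\bar z\cC$ is then graded in $\cC_2$ and $\overline{z\cC}$ in $\cC_3$. Conjugation permutes the eight basis lines. Each of these lines is an intersection of spaces $z\cC$, since \eqref{table} gives
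\[
\FF e_1=e_1\cC\cap u_1\cC\cap u_2\cC,\qquad\FF u_l=e_1\cC\cap u_l\cC\cap v_{l+1}\cC,
\]
and we can apply $z\mapsto\tilde z$. Hence the Cartan basis is homogeneous in $\cC_2$ and $\cC_3$ too, and (a) holds.

Suppose instead that all nonzero homogeneous elements of the $\cC_i$ have nonzero norm. Take any homogeneous $a\in\cC_1$ and $b\in\cC_2$ of norm $1$, and send both to $1$ by Lemma~\ref{triality}. By \eqref{product}, $1$ is now homogeneous in every $\cC_j$, and conjugation takes homogeneous elements of $\cC_j$ to homogeneous elements of $\cC_{j-1}$. Three such steps show that those of $\cC_j$ are closed under conjugation. So they are the same for all $j$, and they are closed under products. Subalgebras generated by homogeneous elements are then graded, as are their orthogonal complements, and we can choose a homogeneous doubling triple. An automorphism of $\cC$ now gives (b).
\end{proof}

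\begin{lemma}\label{anisotropic}
Suppose that $N(x)\neq0$ for all nonzero homogeneous $x\in\alb^+$, and let $x_0\in\alb^+$ be homogeneous of norm $1$. Then $\chr\FF\neq3$, and some automorphism of $\cV_\alb$ sends $x_0$ to $1^+$ and makes $\Gamma$ diagonal in the Pauli basis.
\end{lemma}
\begin{proof}
A cubic form on a plane has a nontrivial zero, so the components of $\alb^+$ are lines. Shift so that $\deg x_0=0$. Let $X$ be the set of homogeneous elements of norm $1$ in $\alb^+$. For $x\in X$ we have $3\deg x=d=0$, and $x^{-1}=x^\#$ spans the component of $\alb^-$ dual to $\FF x$. Hence $3=T(x,x^\#)\neq0$.

Consider the reflection product $x*y=U_xy^{-1}$ (see \cite{L69}). By \eqref{sharp} it preserves $X$, and $\deg(x*y)=-\deg x-\deg y$. So the $27$ degrees form a group $H\cong\ZZ_3^3$. By \eqref{U} and \eqref{sharp},
\begin{equation}\label{constants}
x^\#\times y^\#=-x*y,\qquad x\times y=-(x*y)^\#\qquad(x,y\in X,\ \deg x\neq\deg y).
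\end{equation}
The formulas $(U_xy)^{-1}=U_x^{-1}y^{-1}$ and $U_{U_xy}=U_xU_yU_x$ give
\[
x*x=x,\qquad x*(x*y)=y,\qquad x*(y*z)=(x*y)*(x*z),
\]
and $(\lambda x)*(\mu y)=(\lambda\mu)^{-1}x*y$ for $\lambda,\mu\in\langle\omega\rangle$. This last rule and \eqref{constants} show that $*$ is commutative on $X$. Thus the relation $x*y=z$ is symmetric in $x,y,z$.

Call a subgroup $L\leq H$ \emph{flat} if $x_0$ belongs to a family $(x_g)_{g\in L}$ in $X$ with $\deg x_g=g$ and $x_g*x_h=x_{-g-h}$. Given such a family and $c\in X$ of degree $\gamma\notin L$, extend the family to $L+\langle\gamma\rangle$ by
\[
x_{g-\gamma}=c*x_{-g},\qquad x_{g+\gamma}=x_0*(c*x_g)\qquad(g\in L).
\]
By distributivity, $x_g*x_h=x_{-g-h}$ holds whenever $g,h$ lie in the same coset of $L$. By symmetry, all other products are determined by the scalars $\beta(g,h)\in\langle\omega\rangle$ in
\[
x_g*x_{h-\gamma}=\beta(g,h)\,x_{-g-h+\gamma}\qquad(g,h\in L).
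\]
We have $\beta(0,h)=1$ by definition. Also $\beta(g,0)=1$ and $\beta(g,-g)=1$, because
\[
x_{-g+\gamma}=(x_0*c)*(x_0*x_{-g})=x_{-\gamma}*x_g,\qquad x_g*(c*x_g)=c=x_\gamma.
\]
Distributing $x_g$ over $x_{h-\gamma}*x_{h'-\gamma}$ gives $\beta(g,h)\beta(g,h')\beta(g,-h-h')=1$. Distributing $x_{h-\gamma}$ over $x_g*x_{g'}$ gives the same rule in the first variable. So $\beta$ is an alternating bicharacter of $L$.

If $L$ is cyclic, then $\beta=1$ and $L+\langle\gamma\rangle$ is flat. Starting from $0$, we thus reach a flat $L\cong\ZZ_3^2$, and one more extension gives a basis $(x_g)_{g\in H}$ of $\alb^+$. In this last step $\beta\neq1$. Otherwise, for a basis $g,h$ of $L$, \eqref{constants} would give
\[
(x_0\times x_g)\times(x_h\times x_\gamma)+(x_0\times x_h)\times(x_g\times x_\gamma)+(x_0\times x_\gamma)\times(x_g\times x_h)=-3x_{g+h+\gamma},
\]
whereas the full linearization of $x^{\#\#}=N(x)x$ puts the left side in the span of $x_0,x_g,x_h,x_\gamma$.

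So $L$ has a basis $g,h$ with $\beta(g,h)=\omega$. When $H$ is identified with $\ZZ_3^3$ through $g,h,\gamma$, the table of $*$ on our basis no longer depends on $\Gamma$. By \eqref{constants} and \eqref{U}, neither do the structure constants of $\cV_\alb$ in this basis of $\alb^+$ and the basis of $\alb^-$ formed by its adjoints. The grading of Example~\ref{pauli}, with $x_0=1$, satisfies our hypothesis too. Matching the resulting bases gives the automorphism.
\end{proof}

\subsection{Gradings on the Albert pair}

\begin{lemma}\label{idempotents}
Let $\cV_\alb$ be graded. If some nonzero homogeneous element has norm $0$, there is a rank one idempotent $(x,y)$ with $x$ and $y$ homogeneous. If $E^\pm$ are homogeneous, there is such an idempotent in $(\cW,\cW)$.
\end{lemma}
\begin{proof}
If $z\neq0$ and $N(z)=0$, then $z$ or $z^\#$ has rank one by \eqref{sharp}. This gives a homogeneous rank one element $x$ in the first case. In the second case take a homogeneous basis $\{b_s\}$ of $\cB^-$. Either some $b_s^\#\neq0$, or they all vanish and some $b_s\times b_t=(b_s+b_t)^\#\neq0$. As $N$ vanishes on $\cB$, this gives a homogeneous rank one element $x\in\cW^+$.

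Choose a homogeneous $v$ in the opposite space with $T(x,v)=1$, taking $v\in\cW$ in the second case. Put $y=U_vx$, which in that case lies in $\cW$. Then $y^\#=U_{v^\#}x^\#=0$ and $T(x,y)=1-2T(v^\#,x^\#)=1$.
\end{proof}

\begin{proposition}\label{pairs}
Any grading on $\cV_\alb$ is made diagonal in the Cartan, Cayley-Dickson or Pauli basis by some automorphism. If $E^\pm$ are homogeneous, one of the first two bases is reached by an automorphism fixing $(E,E)$.
\end{proposition}
\begin{proof}
Unless Lemma~\ref{anisotropic} applies, Lemma~\ref{idempotents} and (L2) allow us to make $E^\pm$ homogeneous. Once they are, the same two results make $E_2^\pm$ homogeneous by an automorphism fixing $(E,E)$. Now apply Lemma~\ref{frame}.
\end{proof}

\subsection{Gradings on the Albert triple system}

\begin{proposition}\label{algebra}
Any grading $\Gamma$ on $\cT_\alb$ is made diagonal in one of the four bases by some automorphism of $\alb$. If $E$ is homogeneous, one of the first three bases is reached by an automorphism fixing $E$.
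\end{proposition}
\begin{proof}
By Proposition~\ref{triples} we may shift so that $\deg1=0$. Then $\Gamma$ is a grading on the algebra $\alb$, since $2xy=\{x,1,y\}$. If Lemma~\ref{anisotropic} applies, use it with $x_0=1$. Otherwise take $(x,y)$ as in Lemma~\ref{idempotents}. By \eqref{cross} and \eqref{unit}, $(x\times y)^\#=0$ and $T(x\times y)=T(x)T(y)-1$. So one of $x$, $y$, $x\times y$ has rank one and nonzero trace, and a multiple of it is a homogeneous primitive idempotent. By (L2) we may assume from now on that $E$ is homogeneous. Being idempotent, it has degree $0$, so $w=1-E$ is homogeneous too.

If $\cW$ contains a homogeneous rank one element of nonzero trace, an automorphism of $\alb$ fixing $E$ sends it into $\FF E_2$, and Lemma~\ref{frame} finishes the proof.

Assume then that all homogeneous rank one elements of $\cW$ have trace $0$. Let $(s,s')$ be an idempotent in $(\cW,\cW)$ given by Lemma~\ref{idempotents}. By \eqref{unit}, $T(s,s)=T(s',s')=0$, and $s\times s'\in\FF E$ equals $-E$. By \eqref{adjoint}, $E\times(\cdot)$ acts as $-1$ on traceless elements of $\cW$. Hence \eqref{triple} gives $\{s,s',s'\}=0=\{s',s,s\}$. So $(E,E)$, $(s,s')$, $(s',s)$ are pairwise orthogonal, and some $\varphi\in\Aut\cV_\alb$ sends them to $(E_1,E_1)$, $(E_2,E_2)$, $(E_3,E_3)$. Since $w\in\cW$ and $T(w,s)=T(w,s')=0$, we have $\varphi^+(w)=\iota_1(a)$ for some $a$. Applying $\varphi$ to $U_ws=s$ gives $U_{\iota_1(a)}E_3=E_2$, that is, $n(a)=1$.

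Apply Lemma~\ref{frame} to $\varphi(\Gamma)$. In case (a), $\cW$ would be spanned by $\Gamma$-homogeneous rank one elements, contradicting $T(w)=2$. So we are in case (b), and we get $\tau\in\cK$ such that $\tau\varphi(\Gamma)$ is diagonal in the Cayley-Dickson basis and $\tau\varphi^+(1)=E+\iota_1(1)$. With $\theta$ as in Example~\ref{isotropic}, the map $\theta\tau\varphi$ fixes $1^+$ and $(E,E)$. It is therefore an automorphism of $\alb$ fixing $E$, and it makes $\Gamma$ diagonal in the isotropic basis.
\end{proof}

\subsection{The fine gradings on the four systems}

\begin{theorem}[\cite{A17}]\label{main}
Let $\FF$ be algebraically closed with $\chr\FF\neq2$. Up to equivalence, the fine gradings on the bi-Cayley and Albert systems are exactly those of Proposition~\ref{construction}, and no two of these are equivalent. Their universal groups are:
\begin{itemize}
\item $\ZZ^6$ and $\ZZ^2\times\ZZ_2^3$ for the bi-Cayley pair;
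\item $\ZZ^7$, $\ZZ^3\times\ZZ_2^3$ and $\ZZ\times\ZZ_3^3$ for the Albert pair;
\item $\ZZ^4$, $\ZZ_2^5$ and $\ZZ\times\ZZ_2^3$ for the bi-Cayley triple system;
\item $\ZZ^4\times\ZZ_2$, $\ZZ_2^6$, $\ZZ\times\ZZ_2^4$ and $\ZZ_3^3\times\ZZ_2$ for the Albert triple system.
\end{itemize}
The two gradings involving $\ZZ_3^3$ occur if and only if $\chr\FF\neq3$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a fine grading on one of the four systems $\cS$. If $\cS$ is a bi-Cayley system, extend $\Gamma$ to the corresponding Albert system by Propositions~\ref{extension} and~\ref{triples}, and recall that automorphisms fixing $(E,E)$ restrict to $\cS$. In every case, Proposition~\ref{pairs} or~\ref{algebra} gives an automorphism of $\cS$ making $\Gamma$ diagonal in a basis $\bb$ that has an entry in the row of $\cS$. The transformed grading is fine and is a coarsening of $\Gamma(\cS,\bb)$, so it has the same components. Conversely, the gradings $\Gamma(\cS,\bb)$ are fine, and those in one row have nonisomorphic universal groups.
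\end{proof}

\begin{remark}
The gradings on the algebra $\alb$ are the gradings on $\cT_\alb$ with $\deg1=0$. So we have also recovered the classification in \cite{EK12} of the fine gradings on $\alb$, whose universal groups are the four groups $\cU_0(\bb)$.
\end{remark}

\end{document}
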